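# Photon-Quiet Fermionic Dark Matter and IceCube PeV Neutrinos in a Left-Right Model with the Lifetime Set by Gauge Unification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a non-supersymmetric $SO(10)$ model with a left-right intermediate stage in which a PeV fermion triplet decays into a lighter dark fermion and two neutrinos. The known model of this type needs an effective coupling near $10^{-28}$ and assumes that the leptonic channel dominates. Here both features follow from an anomaly-free $Z_{10}$ gauge symmetry, with all allowed Planck-suppressed operators present. The decay first occurs at dimension seven. Order-one coefficients and the scales fixed by one-loop unification give a lifetime of order $10^{28}$ s, as the IceCube flux requires. The triplet emits a majoron lighter than the $W$ boson, which decays in flight to neutrinos without an electroweak shower. At our benchmark, at most about $10^{-5}$ of the majoron energy goes into charged particles and photons, against roughly $10^{-1}$ or more when active neutrinos are emitted directly. No light sterile neutrino is needed. The relic abundance is obtained for a reheating temperature of 7–8 TeV. The neutrino flux is isotropic, with a fixed spectral shape and a flavour ratio set by the neutrino masses and mixings.

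## 1 Introduction

Galactic dynamics, lensing and the microwave background all point to dark matter (DM), with abundance [1]

$$\Omega_{\rm DM}h^2\simeq0.12 .\tag{1.1}$$

No laboratory has detected it, so its possible decay products are an important probe. Since IceCube observed PeV neutrinos [2], DM with a mass of several PeV and a lifetime of $10^{28}$–$10^{29}$ s has been a candidate source [3]. A model of this kind has to explain the lifetime. It also has to avoid the accompanying gamma rays, which LHAASO constrains strongly [4].

Borah, Dasgupta, Dey, Patra and Tomar [5] proposed a left-right model, embedded in $SO(10)$, in which an $SU(2)_R$ fermion triplet decays into a lighter fermion and two neutrinos. For a PeV mediator their width requires a product of couplings near $10^{-28}$, which they attribute to an approximate global symmetry. They note that this symmetry does not explain why leptonic final states dominate, and they leave the question open.

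There is also a general obstruction. For $M_{\rm DM}\gg M_W$ the hard decay respects $SU(2)_L$. The rotation $e^{i\pi T_2}$ maps a neutral particle of zero hypercharge to itself, up to a sign, and exchanges $\nu_L$ with $e_L$. Such a particle therefore emits at least as much energy in primary charged leptons as in primary active neutrinos. This applies to the triplet of [5]. Hiroshima et al. [6] noted the problem for singlets and avoided it with a doublet, but their neutrinos still radiate $W$ and $Z$ bosons with probability of order $0.1$. The photons from such radiation already give competitive limits [7].

Other constructions solve parts of the problem:

- The $SO(10)$ model of [8] decays to $\nu h$, and so produces photons.
- Barger [9] relates the lifetime of a heavier relic to the unification scale through a dimension-seven operator. He does not construct the unified model, and the electroweak shower remains.
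- Berezhiani [10] avoids photons by duplicating a supersymmetric unified theory. Shadow baryons decay into sterile neutrinos, of which about $10^{-9}$ become active.
- Deligny [11] recently obtained an isotropic signal without photons. He uses a clockwork chain of about twenty sites and pseudo-Dirac neutrinos. Yukawa couplings near $10^{-13}$ and Majorana masses near $10^{-11}$ eV are inputs, and there is no unification.

In this work the neutrinos come from a light on-shell majoron $J$:

$$\Sigma^0\to\zeta+J,\qquad J\to\nu\nu .\tag{1.2}$$

One discrete gauge symmetry controls the lifetime, the dominance of this channel and the majoron mass. To our knowledge this is the first model with a single unified group in which both the lifetime and the absence of photons are derived.

The ingredients are borrowed. They are triplet DM in left-right and $SO(10)$ models [12], longevity from discrete gauge symmetries [13], the majoron of the inverse seesaw [14], its Planck-induced mass [15], and decays through light or long-lived mediators [16]. Fujisawa et al. [17] found that a majoron protected by $Z_5$ decays to neutrinos too quickly to be DM. Our mechanism uses that fast decay.

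Section 2 defines the model and classifies the decay operators. Section 3 fixes the symmetry-breaking scales. Section 4 treats the abundance and lifetime, section 5 derives the signal, and section 6 concludes.

## 2 The Model

The gauge group is $SO(10)\times Z_{10}$. We assume the standard chain [18]

$$SO(10)\xrightarrow[M_U]{45_H,\ 210_H}SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}\xrightarrow[M_R]{\langle\chi\rangle}G_{\rm SM},\tag{2.1}$$

with D-parity broken at $M_U$. The $45_H$ and $210_H$ are neutral under $Z_{10}$. Table 1 lists the fields below $M_U$. Non-renormalisable operators of the $SO(10)$ theory are suppressed by $M_P=2.435\times10^{18}$ GeV.

| Field | Left-right representation | $SO(10)$ | $Z_{10}$ |
|---|---|---|---|
| $Q,Q^c,\ell,\ell^c$ | standard | $3\times16_F$ | 0 |
| $S_{1,\dots,4}$ | $(1,1,1,0)$ | $1_F$ | $-1$ |
| $\Sigma$ | $(1,1,3,0)$ | $45_F$ | 0 |
| $\zeta$ | $(1,1,1,0)$ | $1_F$ | 4 |
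| $\Phi$ | $(1,2,2,0)$ | $10_H,\ \overline{126}_H$ | 0 |
| $\chi$ | $(1,1,2,-1)$ | $\overline{16}_H$ | 1 |
| $\varphi$ | $(1,1,1,0)$ | $1_H$ | 2 |

*Table 1. Left-handed Weyl fermions (first four rows) and complex scalars.*

The only fermions with $Z_{10}$ charge are singlets, so there is no mixed anomaly with $SO(10)$. The remaining conditions for $Z_n$ are $2\sum q\equiv0 \pmod n$ and $(n^2+3n+2)\sum q^3\equiv0\pmod{6n}$ [19]. Both hold, since $\sum q=0$ and $\sum q^3=60$.

As in [5, 12], the triplet is light because the bare $45_F$ mass is tuned against a vacuum expectation value (vev), here that of the $210_H$. The rest of the $45_F$ lies at $M_U$.

With $H$ the light doublet in $\Phi$, the relevant terms are

$$-\mathcal L\supset y_i\,\ell_iH\nu^c_i+Y_i\,\chi\ell^c_iS_i+\tfrac12g_{ab}\,\varphi S_aS_b+\tfrac12g_\zeta\,\varphi\zeta\zeta+\tfrac12M\,\Sigma^a\Sigma^a+{\rm h.c.},\tag{2.2}$$

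$$V\supset\lambda_\varphi\big(|\varphi|^2-f^2/2\big)^2+\lambda_p|\varphi|^2H^\dagger H .\tag{2.3}$$

We write $\langle H\rangle=v=174$ GeV, $\langle\chi\rangle=v_R$ and $\varphi=(f+\eta)e^{iJ/f}/\sqrt2$. The mass of $\zeta$ is $m=g_\zeta f/\sqrt2$, and $m_\eta^2=2\lambda_\varphi f^2$.

*Neutrino masses.* Let $M_i=Y_iv_R$ and $\mu_i=g_{ii}f/\sqrt2$. For definiteness we take this sector to be flavour diagonal, with lepton mixing coming from the charged leptons. For $M_i\gg\mu_i$ the inverse seesaw gives

$$\mathcal L\supset-\tfrac12m_i\,e^{iJ/f}\nu_i\nu_i+{\rm h.c.},\qquad m_i=\frac{y_i^2v^2\mu_i}{M_i^2}.\tag{2.4}$$

We take $M_i\gtrsim f$. The singlet $S_4$ is needed only for anomaly cancellation. With $g_{44}\sim1$ and $g_{i4}\sim0.1\,g_{ii}$, it is a short-lived heavy neutrino whose effects below are at the percent level.

*Majoron mass.* The renormalisable theory has an accidental $U(1)_X$. Its charges are those of table 1, except that $X(\zeta)=-1$. It has no gauge anomaly.

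An allowed operator that is even in $\zeta$ has $X\equiv0\pmod{10}$. Only $\varphi$ carries two units of $X$ per unit of dimension, so the first such operator with $X\ne0$ is $\varphi^5$. Operators odd in $\zeta$ start at dimension six, as shown below. The term $V\supset-c_5\varphi^5/M_P+{\rm h.c.}$, with $c_5>0$ by a choice of phase, gives

$$m_J^2=\frac{25\,c_5f^3}{2\sqrt2\,M_P},\qquad m_J=60\ {\rm GeV}\ \sqrt{c_5}\left(\frac f{10\ {\rm PeV}}\right)^{3/2}.\tag{2.5}$$

*Decay operators.* All vevs preserve the parity $(-1)^{q+3(B-L)+F}$, where $q$ is the $Z_{10}$ charge and $F$ is fermion number. Only $\zeta$ and the $45_F$ are odd. We take $m<M$, so $\zeta$ is stable and $\Sigma^0$ can decay only through operators odd in $\zeta$. Up to conjugation, each such operator is the product of $\zeta$, a component of the $45_F$, and a remainder of charge $-4 \pmod{10}$.

In the $SO(10)$ theory, the only remainder of dimension at most two with this charge is $\varphi^{*2}$, which is not a $45$. The first allowed operator is therefore

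$$\frac1{M_P^2}\,\zeta\,{\rm Tr}(45_F\,45_H)\,\varphi^{*2},\tag{2.6}$$

and every decay amplitude contains at least $1/M_P^2$.

Below $M_U$ the remainder must be an $SU(2)_R$ triplet with $B-L=0$. Suppose that its dimension is at most four. There are two cases.

1. It contains two fermions and at most one scalar or derivative. If both fermions are $\zeta$ or $\zeta^\dagger$, no triplet can be formed. Otherwise neither is, and the charge forces $SS\varphi^*$, which is a singlet.
2. It is bosonic. Then $B-L=0$ pairs each $\chi$ with a $\chi^\dagger$, so the charge is carried by $\varphi^{*2}$ or $\varphi^3$. No light boson of dimension one is a triplet. This leaves $\varphi^{*2}$ times a triplet of dimension two.

Thus there is no decay operator below dimension seven, and there are three at dimension seven:

$$-\mathcal L_7=\frac{\varphi^{*2}}{\Lambda^3}\Big[c_1\,\zeta\Sigma^a\,\chi^\dagger\tau^a\chi+c_2\,\zeta\Sigma^a\,{\rm Tr}(\Phi\tau^a\Phi^\dagger)+c_3\,\zeta\sigma^{\mu\nu}\Sigma^aW^a_{R\mu\nu}\Big]+{\rm h.c.},\qquad\Lambda^3=M_P^2M_U.\tag{2.7}$$

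The first is generated at tree level. The coupling $M_U\,\chi^\dagger\,45_H\,\chi$ shifts the heavy $(1,1,3,0)$ component of the $45_H$ by about $\chi^\dagger\tau^a\chi/M_U$. Inserting this shift in (2.6) gives $c_1=O(1)$.

Our benchmark is

$$M=f=10\ {\rm PeV},\quad m=5\ {\rm PeV},\quad c_{1,2,3,5}=\lambda_\varphi=1,\quad\lambda_p=10^{-5}.\tag{2.8}$$

We use normal ordering with $m_1\simeq0$, so that $\sum m_i=0.059$ eV and $\sum m_i^2=2.6\times10^{-3}\ {\rm eV}^2$.

## 3 Gauge Coupling Unification

At one loop $d\alpha_i^{-1}/d\ln\mu=-b_i/2\pi$, where

$$b=-\tfrac{11}3C_2(G)+\tfrac23\sum_{\rm Weyl}T+\tfrac13\sum_{\rm complex\ scalars}T .\tag{3.1}$$

For the fields of table 1 the coefficients are:

| Range | Coefficients |
|---|---|
| $M_Z$ to $M$ | $(b_1,b_2,b_3)=(41/10,\,-19/6,\,-7)$ |
| $M$ to $M_R$ | $(b_1,b_2,b_3)=(49/10,\,-19/6,\,-7)$ |
| $M_R$ to $M_U$ | $(b_{B-L},b_R,b_L,b_3)=(17/4,\,-3/2,\,-3,\,-7)$ |

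At $M_R$ we match $\alpha_1^{-1}=\frac35\alpha_R^{-1}+\frac25\alpha_{B-L}^{-1}$. Define $t=\ln(M_U/M_Z)$, $t_R=\ln(M_U/M_R)$ and $t_\Sigma=\ln(M/M_Z)$. Equality of the couplings at $M_U$ requires

$$23\,t+t_R=12\pi\,(\alpha_2^{-1}-\alpha_3^{-1})_{M_Z},\qquad121\,t-64\,t_R=30\pi\,(\alpha_1^{-1}-\alpha_2^{-1})_{M_Z}+12\,t_\Sigma .\tag{3.2}$$

With $\alpha^{-1}_{1,2,3}(M_Z)=(59.02,\,29.58,\,8.47)$ and $t_\Sigma=11.6$, the right-hand sides are $795.8$ and $2914$. Hence $t=33.80$ and $t_R=18.38$, that is,

$$M_U=4.4\times10^{16}\ {\rm GeV},\qquad M_R=4.6\times10^8\ {\rm GeV},\qquad\alpha_U^{-1}=46.1 .\tag{3.3}$$

Running down gives $g_R(M_R)=0.55$. Identifying $M_R$ with $M_{W_R}=g_Rv_R/\sqrt2$, we obtain

$$v_R=1.17\times10^9\ {\rm GeV}.\tag{3.4}$$

The dependence on the DM mass is weak, $M_R\propto M^{0.18}$. The gauge-mediated proton lifetime is of order $M_U^4/(\alpha_U^2m_p^5)\sim10^{38}$ yr, well above the limit of $2.4\times10^{34}$ yr [20].

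The scale $v_R$ also fixes the size of $\mu_3$. For a top-like coupling $y_3=0.4$ and a similar $Y_3$, we have $M_3\simeq M_R$. Then $m_3=0.05$ eV in (2.4) requires $\mu_3=2.2$ TeV. We use this value for all three $\mu_i$.

## 4 Dark Matter

Below $M_R$, the state $\Sigma^0$ is a Standard Model (SM) singlet and $\Sigma^\pm$ is a Dirac fermion of unit hypercharge. With $\alpha_Y(M)=1/86$, hypercharge loops split them by

$$\Delta M\simeq\frac{3\alpha_Y}{2\pi}M\ln\frac{M_R}M\simeq0.02\,M\tag{4.1}$$

at leading logarithm. The charged state is the heavier one. It decays to $\Sigma^0$ through $W_R$ exchange at a rate of order $\Delta M^5/(8\pi^3v_R^4)$, that is, in about $10^{-12}$ s. The DM yield is therefore the yield of $\Sigma^\pm$.

*Relic abundance.* A PeV thermal relic exceeds the unitarity bound [21], so we need entropy release, as does [5]. We use freeze-out during reheating [22], with these assumptions:

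- A scalar lighter than $\zeta$ dominates the energy density. It decays only to SM particles, which thermalise promptly.
- The plasma reaches a temperature of order $M$.
- Inflation leaves $\varphi$ in a single vacuum. Its thermal mass squared, $\lambda_pT^2/6$, is then too small to restore the symmetry, so no domain walls form.

Define $T_R$ through the scalar's width, $\Gamma_I=(\pi^2g_*/90)^{1/2}T_R^2/M_P$, with $g_*=106.75$. During reheating the radiation density is $\frac25\Gamma_I\rho_I/\mathcal H$, where $\mathcal H$ is the Hubble rate. It follows that $T\propto a^{-3/8}$ and

$$\mathcal H=\frac{\beta\,T^4}{T_R^2M_P},\qquad\beta=\frac52\sqrt{\frac{\pi^2g_*}{90}}=8.55 .\tag{4.2}$$

At threshold, $\Sigma^+\Sigma^-$ annihilates into hypercharge bosons, SM fermions and Higgs pairs with

$$\sigma v=\Big(1+5+\frac18\Big)\frac{\pi\alpha_Y^2}{M^2}=\frac{2.6\times10^{-3}}{M^2}.\tag{4.3}$$

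Processes mediated by $W_R$ are much slower than the expansion during freeze-out. With $x=M/T$, $u=T_R/M$ and $N=n_{\Sigma^+}x^8/M^3$, the Boltzmann equation becomes

$$\frac{dN}{dx}=\frac\xi{x^5}\big(N_{\rm eq}^2-N^2\big),\qquad N_{\rm eq}=\frac{x^7K_2(x)}{\pi^2},\qquad\xi=\frac{8\langle\sigma v\rangle T_R^2M_P}{3\beta M}\simeq2.0\times10^8u^2 .\tag{4.4}$$

The final comoving entropy is $1.83\,g_*^{1/4}(\sqrt{8\pi}\,\Gamma_IM_P)^{-1/2}=1.42/T_R$ times the initial comoving energy of the scalar [23]. Using $\rho_I=3\mathcal H^2M_P^2$ and counting both charges, we find

$$Y_\Sigma=\frac{2N_\infty u^5}{4.26\,\beta^2},\qquad\Omega_\Sigma h^2=1.76\times10^{13}\,N_\infty u^5 .\tag{4.5}$$

We can bound $N_\infty$ without solving (4.4). Consider $6.7\le10^4u\le8.2$, and allow thermal corrections to change (4.3) by up to 50% for $x\ge4$. Then $45\lesssim\xi\lesssim200$.

For the upper bound, $N$ starts from zero and cannot exceed $\max N_{\rm eq}<49$. For the lower bound, $N_{\rm eq}>28$ on $4\le x\le9$. Comparison with $N'=45\,x^{-5}(28^2-N^2)$ gives

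$$N(9)\ge28\tanh\!\Big[\frac{28\cdot45}4\big(4^{-4}-9^{-4}\big)\Big]>23 .$$

Dropping the source term for $x>9$ gives $1/N_\infty\le1/23+200/(4\cdot9^4)$. Hence $19<N_\infty<49$. By (4.5) and continuity, the observed abundance is reached at some

$$6.7\ {\rm TeV}<T_R<8.2\ {\rm TeV}.\tag{4.6}$$

*Other relics.* The fields $J$, $\eta$ and $\zeta$ are produced mainly through $\lambda_p$. For each real component of $H$, the amplitude for annihilation into $JJ$ is $\lambda_p\hat s/m_\eta^2$ when $\hat s\ll m_\eta^2$. The reaction density is

$$\gamma=\frac T{64\pi^4}\int d\hat s\,\sqrt{\hat s}\,K_1\Big(\frac{\sqrt{\hat s}}T\Big)\frac{\lambda_p^2\hat s^2}{8\pi m_\eta^4}=\frac{3\lambda_p^2T^8}{2\pi^5m_\eta^4}.$$

Production peaks near $T_R$. Treating the end of reheating as sudden, and integrating $2\gamma$ over both eras, gives

$$Y_J\simeq2.3\times10^{-5}\,\frac{\lambda_p^2T_R^3M_P}{m_\eta^4}\lesssim8\times10^{-14}.\tag{4.7}$$

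These majorons have about 1% of the DM mass density. By (5.1) below, they decay to neutrinos after $2\times10^{10}$ s, when $T\simeq8$ eV. This adds $\Delta N_{\rm eff}\lesssim0.01$. Coherent majoron oscillations carry a negligible fraction, at most of order $f^2/M_P^2$, of the energy during reheating.

The fermion $\zeta$ comes mainly from decays of $\eta$. The latter is made by inverse decays, with $\Gamma_{\eta\to HH^\dagger}=\lambda_p^2f^2/(8\pi m_\eta)$. The change of variables used for (4.4) gives

$$Y_\eta=\frac{8\,\Gamma_{\eta\to HH^\dagger}M_PT_R^7}{3\,(4.26\,\beta^3)\,m_\eta^9}\int_0^\infty\frac{x^{10}K_1(x)}{2\pi^2}\,dx\sim10^{-5}\,Y_\Sigma .\tag{4.8}$$

Thus $\Sigma^0$ makes up essentially all the DM.

*Lifetime.* After $\chi$ and $\varphi$ acquire vevs, the first operator in (2.7) gives

$$-\mathcal L=\tfrac12M\,\Sigma^0\Sigma^0+\tfrac12m\,e^{iJ/f}\zeta\zeta+\delta\,e^{-2iJ/f}\zeta\Sigma^0+{\rm h.c.},\qquad\delta=\frac{c_1f^2v_R^2}{2\Lambda^3},\tag{4.9}$$

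where a sign has been absorbed in $c_1$. The rotation $\zeta\to\zeta+\theta\Sigma^0$, $\Sigma^0\to\Sigma^0-\theta^*\zeta$ removes the mass mixing when $\delta+m\theta-M\theta^*=0$. The solution is

$$\theta=\frac{{\rm Re}\,\delta}{M-m}-i\,\frac{{\rm Im}\,\delta}{M+m}.$$

The coupling $-gJ\zeta\Sigma^0+{\rm h.c.}$ remains, with $g=i(m\theta-2\delta)/f$. Put $r=m/M$, and let $E_J=M(1-r^2)/2$ be the majoron energy. The two-body width is

$$\Gamma=\frac{E_J}{8\pi}\Big[(1+r)^2({\rm Re}\,g)^2+(1-r)^2({\rm Im}\,g)^2\Big]=\frac{\kappa^2E_Jf^2v_R^4}{32\pi M_P^4M_U^2},\qquad\kappa=|2c_1-3rc_1^*| .\tag{4.10}$$

Inserting (3.3) and (3.4), we obtain

$$\boxed{\ \tau_\Sigma=\frac{6.2\times10^{27}\ {\rm s}}{\kappa^2}\left(\frac{3.75\ {\rm PeV}}{E_J}\right)\left(\frac{10\ {\rm PeV}}f\right)^2\ }\tag{4.11}$$

The benchmark has $E_J=3.75$ PeV and $\kappa=1/2$, so $\tau_\Sigma=2.5\times10^{28}$ s.

*Competing channels.* The other two operators lack the factor $v_R^2$. The second gives a coupling $G\,\zeta\Sigma^0H^\dagger H$ with $|G|\le|c_2|f^2/2\Lambda^3$. The spectral density of $H^\dagger H$ is $1/8\pi^2$, and its invariant mass is at most $M-m$. Bounding the two-body kernel by $E_J(1+r)^2|G|^2/8\pi$ gives $\Gamma_2\le|G|^2E_J^3/16\pi^3$.

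The third operator gives a transition magnetic moment $d\lesssim|c_3|f^2/2\Lambda^3$, with width $\Gamma_3=d^2E_J^3/\pi$. Therefore

$$\frac{\Gamma_2+\Gamma_3}\Gamma\lesssim\frac1{\kappa^2}\left(\frac{|c_2|^2}{2\pi^2}+8|c_3|^2\right)\left(\frac{fE_J}{v_R^2}\right)^2\simeq2\times10^{-8}.\tag{4.12}$$

Real $\eta$ emission is closed because $m_\eta>M-m$. Virtual $\eta$ exchange shifts $c_2$ by a few times $c_1\lambda_pv_R^2/m_\eta^2$, which is below one. The mode $\zeta JJ$ is suppressed by three-body phase space, and it also ends in neutrinos. The hierarchy $v_R\gg f,M$ found in section 3 thus selects the majoron channel.

*Size of the parameters.* No small coupling enters (4.11). The small couplings elsewhere are $g_{ii}\simeq3\times10^{-4}$, $g_{i4}\sim3\times10^{-5}$ and $\lambda_p=10^{-5}$. All exceed the electron Yukawa coupling. They are radiatively stable if the other portal couplings of $\varphi$ are similarly small, because $\varphi$, $\zeta$ and $S_4$ decouple when all these couplings vanish.

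Equation (4.11) is an order-of-magnitude prediction. We have not computed two-loop or threshold corrections, and a factor of three in both $v_R$ and $M_U$ would change the required $\kappa$ by up to a factor of 27. Such a shift is small compared with the 28 orders of magnitude being explained.

## 5 IceCube PeV Events

From (2.4), the majoron width is [24]

$$\Gamma(J\to\nu\nu)=\frac{m_J\sum_im_i^2}{16\pi f^2}.\tag{5.1}$$

With (2.5), its decay length $L=E_J/(m_J\Gamma_J)$ is

$$L=\frac{32\sqrt2\,\pi}{25}\,\frac{E_JM_P}{c_5f\sum m_i^2}=13\ {\rm Mpc}\left(\frac{E_J}{3.75\ {\rm PeV}}\right)\left(\frac{10\ {\rm PeV}}{c_5f}\right).\tag{5.2}$$

We need $m_J<M_W$ to avoid a shower, and we ask that $L$ be less than a tenth of the Hubble length. For $c_5=1$ these conditions give

$$0.3\ {\rm PeV}\lesssim f\lesssim12\ {\rm PeV}.\tag{5.3}$$

The PeV scale for $f$ is thus selected without using the DM lifetime.

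*Visible decays of the majoron.* Since $U(1)_X$ has no gauge anomaly, the leading visible channels are fermion pairs. They arise from

$$\frac{\partial_\mu J}f\Big[c_H\,H^\dagger i\overleftrightarrow D^\mu H+c_{\ell i}\,\ell_i^\dagger\bar\sigma^\mu\ell_i+c_{ei}\,e_i^{c\dagger}\bar\sigma^\mu e^c_i\Big].\tag{5.4}$$

Such couplings are known to be suppressed in the inverse seesaw [25]. We compute their magnitudes here, including the $W_R$ loop, which is as important as the others.

For one generation, treat $\mu_ie^{iJ/f}$ as a background with $\partial_\alpha J/f=k_\alpha$. At order $\mu_i^2$ it inserts the self-energy $\mu_i^2\,\sigma\!\cdot\!(p+k)/[(p+k)^2+M_i^2]$ on the $S$ line. We use Euclidean momenta and write $z=p^2$ and $D=z+M_i^2$.

In a Higgs background of momentum $q$, the loop of $\ell$ and the heavy neutrino gives, up to a sign,

$$2y_i^2\mu_i^2|H|^2\int\!\frac{d^4p}{(2\pi)^4}\frac{M_i^2}{D^2}\,\frac{(p+q)\cdot(p+k)}{(p+q)^2\,[(p+k)^2+M_i^2]}.$$

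Matching its $q\cdot k$ term to $2c_H|H|^2\,q\cdot k$ and using (2.4), we find

$$|c_H|=\sum_i\frac{y_i^2\mu_i^2M_i^2}{32\pi^2}\int_0^\infty\!dz\Big(\frac1{D^3}+\frac z{D^4}\Big)=\sum_i\frac{m_i\mu_i}{48\pi^2v^2}.\tag{5.5}$$

As a check, the same method gives $y^2/32\pi^2$ for the type-I seesaw, in agreement with [24].

The term linear in $k$ in the zero-momentum self-energy of $\ell$ gives

$$|c_{\ell i}|=\frac{y_i^2\mu_i^2M_i^2}{16\pi^2}\int_0^\infty\!dz\Big(\frac1{D^3}-\frac z{2D^4}\Big)=\frac{5\,m_i\mu_i}{192\pi^2v^2}\le\frac54|c_H| .\tag{5.6}$$

The heavy doublet in $\Phi$ at most doubles this, provided its Yukawa couplings do not exceed those of $H$, which we assume.

The self-energy of $e^c$ involves $W_R$. In unitary gauge it gives

$$|c_{ei}|=\frac{g_R^2\mu_i^2M_i^2}{32\pi^2}\int_0^\infty\!\frac{z\,dz}{D^2(z+M_R^2)}\left[\frac2D-\frac z{D^2}+\frac z{2M_R^2}\Big(\frac1D+\frac z{D^2}\Big)\right].$$

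In Feynman gauge the Goldstone loop reproduces the last term. Rescaling $z$ by $M_i^2$ and setting $w=M_R^2/M_i^2$, we obtain

$$|c_{ei}|=\frac{\mu_i^2}{16\pi^2v_R^2}\int_0^\infty\!\frac{z\,dz}{(1+z)^4}\Big[z+\frac12+\frac{3w}{2(z+w)}\Big]\le\frac{\mu_i^2}{24\pi^2v_R^2}.\tag{5.7}$$

Mixing of $J$ with $Z_R$ couples it to a combination of the hypercharge and $B-L$ currents. The charged-fermion Yukawa terms conserve both currents, so this mixing does not contribute. Operators generated at $M_U$ add coefficients of order $f^2/M_U^2\sim10^{-19}$, which are negligible.

At the benchmark, $|c_H|=9\times10^{-15}$ and $|c_e|\le1.5\times10^{-14}$. Phase rotations of $H$, $\ell$ and $e^c$ turn (5.4) into pseudoscalar couplings $c\,m_F/f$ to each fermion $F$. The corresponding widths are $N_cc^2m_F^2m_J/8\pi f^2$. We add all contributions with the least favourable signs and use $m_b\simeq3$ GeV and $m_c\simeq0.7$ GeV:

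$$\boxed{\ \frac{\Gamma(J\to F\bar F)}{\Gamma(J\to\nu\nu)}\lesssim\frac{2\Big[3(m_b^2+m_c^2)\,c_H^2+m_\tau^2\big(\tfrac72|c_H|+|c_e|\big)^2\Big]}{\sum m_i^2}\simeq7\times10^{-6}\ }\tag{5.8}$$

Power counting shows that the remaining channels are smaller. Gluon pairs add a fraction of order $\alpha_s^2m_J^2/(12\pi^2m_b^2)\simeq0.05$ of the $b\bar b$ rate. Four-body decays through a virtual $W$ or $Z$ have a branching ratio of order $G_F^2m_J^4/192\pi^4\sim10^{-7}$.

Together with (4.12), this puts the visible energy at or below about $10^{-5}$ of the neutrino energy. The isospin argument of section 1 does not apply, because the neutrinos come from a particle whose mass is below the weak scale.

*Neutrino flux.* A relativistic scalar gives two neutrinos with a flat energy distribution. If $\Sigma^0$ decays at redshift $z$, their present energies are uniform on $[0,E_J/(1+z)]$, wherever the majoron decays. The number of decays per comoving volume is $\rho_{\rm DM}\,dz/[M\tau_\Sigma(1+z)\mathcal H(z)]$. The all-flavour flux is therefore

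$$\frac{d\Phi_\nu}{dE}=\frac{\rho_{\rm DM}}{2\pi M\tau_\Sigma E_J}\int_0^{E_J/E-1}\frac{dz}{\mathcal H(z)},\qquad E<E_J .\tag{5.9}$$

Majorons that have not yet decayed reduce the integral by about $L$, which is 0.3% of the Hubble length.

Majorons produced in the Galaxy mostly escape before decaying. For an NFW halo with $\rho_0=0.33\ {\rm GeV\,cm^{-3}}$ and $r_0=20$ kpc, the effective column density is $\int\rho(l)\,(l/L)\,dl\simeq\rho_0r_0^2/L$. This is $2\times10^{-3}$ of the cosmological column $\rho_{\rm DM}/\mathcal H_0$, so there is no appreciable Galactic-centre excess.

Table 2 evaluates (5.9) for $\Omega_m=0.315$ and $h=0.674$. We compare it with the IceCube muon-track fit [26], $1.44\times10^{-18}(E/100\ {\rm TeV})^{-2.37}\ {\rm GeV^{-1}cm^{-2}s^{-1}sr^{-1}}$ per flavour, multiplied by three.

| $E$ (PeV) | 0.38 | 0.94 | 2.25 | 3.0 | 3.75 |
|---|---|---|---|---|---|
| Benchmark | 0.09 | 0.38 | 0.83 | 0.62 | 0 |
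| IceCube power law | 2.6 | 1.9 | 1.4 | 1.2 | 1.1 |

*Table 2. $E^2d\Phi_\nu/dE$ in units of $10^{-8}\ {\rm GeV\,cm^{-2}s^{-1}sr^{-1}}$.*

The decay supplies about 60% of this flux near 2 PeV, and its spectrum ends below the Glashow resonance. As in [5], the lower-energy events must be astrophysical. Table 2 is a comparison of fluxes, not a likelihood fit.

The majoron decays to mass eigenstates, so the flavour fractions at Earth are $\sum_i|U_{\alpha i}|^2m_i^2/\sum_im_i^2$ [24]. For hierarchical masses, the electron fraction is about $0.03$ in normal ordering and $0.49$ in inverted ordering.

## 6 Summary and Conclusion

We have given a unified left-right model that answers the two questions left by [5]: why the PeV triplet lives so long, and why it decays to neutrinos. The $Z_{10}$ symmetry postpones the decay to dimension seven, and the unification scales then give the lifetime (4.11). The same symmetry supplies a majoron lighter than the $W$ boson, and the hierarchy $v_R\gg f$ makes majoron emission dominant.

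The visible energy fraction is about four orders of magnitude below that of direct decays to active neutrinos. Earlier models without photons used a duplicated gauge sector [10], or a clockwork chain with very small neutrino couplings [11]. Neither is needed here.

Some features remain inputs. The scalar masses and the triplet mass are tuned, as in [5], and the reheating history is assumed. We have not minimised the $SO(10)$ potential, fitted the charged-fermion masses or addressed baryogenesis.

The model predicts an isotropic PeV component with the shape (5.9) and a non-standard flavour ratio. A Galactic-halo anisotropy or a gamma-ray counterpart of that component would exclude this explanation of it.
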